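\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\O{\Omega}
\def\p{\partial}
\def\e{\varepsilon}
\def\pp{\mathfrak p}
\def\M{\mathcal M}
\def\RR{\mathcal R}
\def\E{\mathcal E}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Subsonic Flows with Arbitrary Incoming Shear]{Subsonic Euler Flows Past a Wall\\ with Arbitrary Incoming Shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two dimensional steady compressible Euler flows past a wall. The incoming horizontal velocity is positive, and no convexity, smallness, sign condition on the vorticity, or limit at infinity is assumed. We prove that there is a unique subsonic flow whenever the incoming density exceeds a critical value $\rho_{cr}$, and that the maximal Mach number tends to one as the density decreases to $\rho_{cr}$. The flow may leave a region of gas at rest next to the wall, but only if the incoming velocity increases away from the wall. We then decide whether subsonic flows can exist below $\rho_{cr}$. For convex incoming velocities they cannot, because the maximal Mach number is strictly monotone in the density. For general incoming velocities they can: we construct smooth data for which the set of densities admitting a subsonic flow is not an interval.
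\end{abstract}
\maketitle

\section{Introduction and Main Results}

Steady subsonic flow past an obstacle is a classical subject of gas dynamics. For plane irrotational flows, existence up to a critical Mach number goes back to Shiffman \cite{Sh} and Bers \cite{Be}, and uniqueness to Finn and Gilbarg \cite{FG}. In the symmetric case, Gilbarg's comparison method \cite{Gi} shows that the speed on the body grows with the free stream speed. A single threshold therefore separates existence from nonexistence.

Flows with vorticity are best understood in nozzles. Xie and Xin \cite{XX} treated small vorticity, and Du, Xie and Xin \cite{DXX} treated convex incoming velocities. Chen, Huang, Wang and Xiang \cite{CHWX} removed the convexity and kept sign conditions on the vorticity at the walls. Chen, Deng and You \cite{CDY} recently removed these too, on the maximal interval of wall amplitudes in which neither sonic nor stagnation states appear.

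Less is known in exterior domains. After the perturbative result of J.~Chen \cite{Ch}, Chen, Du, Xie and Xin \cite{CDXX} constructed flows past a wall for all incoming densities above a critical value $\rho_{cr}$. Their incoming velocity $u_0$ satisfies $u_0'(0)\le0$, has a limit at infinity, and is either convex or close to a constant. Wang, Wang and Wang \cite{WWW} proved an axisymmetric analogue under a condition of convexity type. Both papers describe $\rho_{cr}$ by an alternative: either the maximal Mach number tends to one, or the flows cannot be continued past $\rho_{cr}$ with a uniform subsonic bound. Nonexistence below $\rho_{cr}$ is announced in the abstract of \cite{CDXX}, but it does not follow from this alternative. Our purpose is to remove the structural hypotheses on $u_0$ and to determine what happens at and below $\rho_{cr}$.

We consider the system
\begin{equation}\label{euler}
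\Div(\rho\mathbf u)=0,\qquad \Div(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\qquad p=\rho^\gamma,\quad\gamma>1,
\end{equation}
for the density $\rho$ and the velocity $\mathbf u=(u,v)$. Write $q=|\mathbf u|$, $c(\rho)=(\gamma\rho^{\gamma-1})^{1/2}$ and $M=q/c(\rho)$. The gas occupies $\O=\{x_2>f(x_1)\}$, and $\Gamma=\p\O$ is the wall. Throughout, $f\ge0$ is continuous with compact support. It is piecewise $C^{1,\alpha}$, $0<\alpha<1$, with finitely many corners, all located at zeros of $f$. The angle of $\O$ at a corner is thus less than $\pi$. In terms of the stream function, $\nabla\psi=(-\rho v,\rho u)$, the slip condition and the upstream condition read
\begin{equation}\label{bc}
\psi=0\ \text{ on }\Gamma,\qquad \lim_{x_1\to-\infty}(\rho,u,v)(x_1,x_2)=(\rho_0,u_0(x_2),0)\ \text{ for each }x_2>0,
\end{equation}
where $\rho_0>0$ is a constant. We assume only that
\begin{equation}\label{u0}
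u_0\in C^{1,1}_{loc}([0,\infty)),\qquad \inf u_0>0,\qquad \sup\,(u_0+|u_0'|)<\infty .
\end{equation}
The upstream state is uniformly subsonic exactly when $\rho_0>\rho_*:=(\sup u_0^2/\gamma)^{1/(\gamma-1)}$.

\begin{definition}\label{defflow}
A \emph{subsonic flow} is a bounded solution $(\rho,u,v)\in C(\bar\O)\cap H^1_{loc}(\O)$ of \eqref{euler}--\eqref{bc} with $\rho>0$ and $\sup M<1$, such that
\begin{equation}\label{N}
\liminf_{|x|\to\infty}q>0,\qquad \psi=0\ \text{ at every stagnation point in }\O .
\end{equation}
We denote by $\RR$ the set of $\rho_0$ for which a subsonic flow exists.
\end{definition}

Continuity on $\bar\O$ includes the Kutta--Joukowski condition at the corners. Our main results are as follows.

\begin{theorem}\label{th1}
Let $u_0$ satisfy \eqref{u0}.
\begin{enumerate}
\item For each $\rho_0$ there is at most one subsonic flow.
\item $\RR$ is an open subset of $(\rho_*,\infty)$ and contains all large $\rho_0$. The function $\M(\rho_0)=\sup_\O M$ is continuous on $\RR$ and tends to $1$ at every finite boundary point of $\RR$. In particular, with $\rho_{cr}=\inf\{r:(r,\infty)\subset\RR\}$, a subsonic flow exists for every $\rho_0>\rho_{cr}$, none exists for $\rho_0=\rho_{cr}$, and
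\[
\M(\rho_0)\to1\quad\text{as }\rho_0\downarrow\rho_{cr}.
\]
\item The flow is $C^\beta$ on $\bar\O$ for some $\beta>0$ and satisfies $|v|\le\|f'\|_\infty u$. In $\{\psi>0\}$ it is locally $C^{1,\alpha}$ and $u>0$. The rest of $\O$ is a bounded set, possibly empty, in which the gas is at rest. If $u_0'(0)\le0$, then $u>0$ on $\bar\O$ except at the corners, where $\mathbf u=0$.
\item $(\rho-\rho_0,u-u_0(x_2),v)\to0$ as $|x|\to\infty$, and its gradient tends to $0$ as $|x_1|\to\infty$, locally uniformly in $x_2>0$. Moreover $\rho-\rho_0,\,v\in L^2(\O)$. If $(1+x_2)u_0'(x_2)$ is bounded, then also $\rho u-\rho_0u_0(x_2)\in L^2(\O)$.
\end{enumerate}
\end{theorem}

For convex velocities the critical density is an exact threshold.

\begin{theorem}\label{th2}
Let $u_0$ be convex and satisfy \eqref{u0}. Then a subsonic flow exists if and only if $\rho_0>\rho_{cr}$. The Mach number at each point of $\Gamma$ other than a corner is strictly decreasing in $\rho_0$, and so is $\M(\rho_0)$.
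\end{theorem}

Without convexity this is false, even for smooth flows that have no stagnation point.

\begin{theorem}\label{th3}
For every $\gamma>1$ there exist $0\le f\in C_c^\infty(\R)$, a smooth positive nondecreasing $u_0$ that is constant near $0$ and near $\infty$, and densities $\rho_*<\rho_2<\rho_1$, such that a subsonic flow exists for $\rho_0=\rho_2$ but not for $\rho_0=\rho_1$. In particular, there is a subsonic flow with $\rho_0<\rho_{cr}$.
\end{theorem}

An even $C^1$ function has $u_0'(0)=0$, so reflection in the $x_1$-axis gives the following consequence.

\begin{corollary}
Let $u_0\in C^{1,1}_{loc}(\R)$ be even and satisfy \eqref{u0}. For $\rho_0>\rho_{cr}$ there is a unique symmetric flow past the body $\{|x_2|\le f(x_1)\}$ whose upper half is a subsonic flow. It has $u>0$ except at the corners, and its maximal Mach number tends to $1$ as $\rho_0\downarrow\rho_{cr}$.
\end{corollary}

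\begin{remark}
The velocities in \cite[Theorems 1.1 and 1.2]{CDXX} satisfy \eqref{u0}, have $u_0'(0)\le0$, and have $(1+x_2)u_0'$ bounded. For them, Theorem \ref{th1} shows that the first case of the alternative always occurs. Theorem \ref{th2} proves the announced nonexistence under the hypotheses of \cite[Theorem 1.1]{CDXX}.
\end{remark}

\begin{remark}
Uniqueness in \cite{CDXX} requires $u>0$, an $L^2$ bound, and asymptotics both upstream and downstream; Remark 1.5 there asks for their removal. Here they are replaced by \eqref{N}, a condition in the spirit of \cite{HN}. Some such condition is needed. Step 2 of Section \ref{sec7} gives flows with $u_0'(0)>0$ that contain an open region at rest. A weak, compactly supported circular vortex placed in that region produces a second solution of \eqref{euler}--\eqref{bc} with $\sup M<1$.
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{th2} holds for all nonincreasing $u_0$.
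\end{remark}

Let us describe the ideas and their origins. We relabel the streamlines so that the gradient of the new stream function $w$ depends in modulus only on the Mach number. This is a form of the substitution principle of Munk and Prim \cite{MP}. The equation for $w$ is variational; for the usual stream function such a structure was used by Li, Shi, Tang and Xie \cite{LSTX}. After subtracting a null Lagrangian, the energy is comparable to the Dirichlet integral of the vertical displacement of the streamlines. It can then be minimized directly in $\O$, without approximation by nozzles. Convexity of $u_0$ is replaced by the sliding method \cite{BN}; translations were used for this purpose in nozzles in \cite{CHWX}. Regions at rest arise from an obstacle problem, as they do for incompressible nozzle flows in \cite{LLSX}. Uniqueness rests on the quasiconformality of the map given by the pressure and the flow angle, a classical device for irrotational flows \cite{Be,FG}. Theorem \ref{th2} adapts Gilbarg's comparison to $w$. In Theorem \ref{th3}, a slow layer separates from the wall as the Mach number grows. It thereby shelters a thin spike which, at a lower Mach number, is exposed to the stream.

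Section \ref{sec2} contains the reformulation. Sections \ref{sec3} and \ref{sec4} solve the truncated problem and study its solution. Section \ref{sec5} proves uniqueness, Section \ref{sec6} completes the proofs of Theorems \ref{th1} and \ref{th2}, and Section \ref{sec7} proves Theorem \ref{th3}.

\section{Reformulation of the Problem}\label{sec2}

Set
\[
T(M)=1+\tfrac{\gamma-1}2M^2,\qquad \sigma(M)=MT^{-\frac{\gamma+1}{2(\gamma-1)}},\qquad\text{so that}\quad\sigma'(M)=(1-M^2)T^{-\frac{\gamma+1}{2(\gamma-1)}-1}.
\]
Thus $\sigma$ increases on $[0,1]$. Let $s_*=\sigma(1)$. Define $G$ and $\Pi$ on $[0,s_*)$ by
\[
G(\sigma(M))=(1+\gamma M^2)T^{-\frac\gamma{\gamma-1}},\qquad \Pi(s)=G(s)-sG'(s).
\]
Differentiation gives, at $s=\sigma(M)$,
\begin{equation}\label{G}
\Pi=T^{-\frac{\gamma}{\gamma-1}},\qquad sG'=\gamma M^2\Pi,\qquad \frac{G'}s=\gamma T^{\frac1{\gamma-1}},\qquad G''=\frac{\gamma T^{\frac1{\gamma-1}}}{1-M^2},\qquad \Pi'=-sG''.
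\end{equation}
For $\xi\in\R^2$ we write $F(\xi)=G(|\xi|)$ and $\Pi(\xi)=\Pi(|\xi|)$. Then $F$ is smooth and $D^2F\ge\gamma I$ on $\{|\xi|<s_*\}$.

Let $t=1/c(\rho_0)$ and $p_0=\rho_0^\gamma$, and let $m=tu_0<1$ be the upstream Mach number. Put $\bar w(y)=\int_0^y\sigma(m)$. Define functions $\bar s$, $P$, $b$ of $w\ge0$ by requiring, at $w=\bar w(y)$,
\begin{equation}\label{Pb}
\bar s=\sigma(m(y)),\qquad P=T(m(y))^{\frac\gamma{\gamma-1}},\qquad b=\frac{P'}P=\gamma\,m'(y)\,T(m(y))^{\frac{3-\gamma}{2(\gamma-1)}} .
\end{equation}
Then $P\,\Pi(\bar s)=1$. Also $P$ is bounded in terms of $\gamma$, $|b|\le C(\gamma)\sup|m'|$, and $b$ is locally Lipschitz.

Given $\psi\ge0$, define the upstream height $z$, the new stream function $w$, the displacement $\eta$ and the reduced pressure $\pp$ by
\begin{equation}\label{zw}
\psi=\int_0^z\rho_0u_0,\qquad w=\bar w(z),\qquad \eta=x_2-z,\qquad \pp=P(w)\Pi(\nabla w).
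\end{equation}

\begin{lemma}\label{equiv}
Let $0\le\psi\in C^1(\O)\cap H^2_{loc}(\O)$, with $\nabla\psi\ne0$ in $\{\psi>0\}$. A state with stream function $\psi$ is subsonic and obeys Bernoulli's law
\begin{equation}\label{bern}
B:=\frac{q^2}2+\frac{c^2(\rho)}{\gamma-1}=\frac{u_0^2(z)}2+\frac{c^2(\rho_0)}{\gamma-1}
\end{equation}
if and only if $|\nabla w|<s_*$ and $p=p_0\pp$. In this case $\sigma(M)=|\nabla w|$, and \eqref{euler} is equivalent to
\begin{equation}\label{eq}
\Div DF(\nabla w)=b(w)\,\Pi(\nabla w)\,\mathbf 1_{\{w>0\}}\quad\text{in }\O .
\end{equation}
\end{lemma}

\begin{proof}
Any state satisfies $\rho q=\hat\rho\,c(\hat\rho)\sigma(M)$, where $\hat\rho=\rho T(M)^{1/(\gamma-1)}$ is the stagnation density. The law \eqref{bern} says that $\hat\rho^\gamma=p_0P(w)$. It implies $|\nabla w|=\sigma(m(z))\rho q/(\rho_0u_0(z))=\sigma(M)$, and hence $p=p_0\pp$. Conversely, let $p=p_0\pp$ and $M'=\sigma^{-1}(|\nabla w|)$. The same identities give $|\nabla\psi|=\rho\,c(\rho)M'$. So $M=M'$, and \eqref{bern} holds.

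By \eqref{G}, $\rho\mathbf u\otimes\mathbf u+pI=p_0\mathcal T$, where
\begin{equation}\label{tensor}
\mathcal T=P(w)\big[F(\nabla w)I-\nabla w\otimes DF(\nabla w)\big],\qquad
\Div\mathcal T=-P(w)\big[\Div DF(\nabla w)-b\Pi\big]\nabla w .
\end{equation}
Since $\nabla w=0$ and $D^2w=0$ a.e.\ on $\{w=0\}$, the last assertion follows.
\end{proof}

We also need the Lagrangian form of the equations. Where $u>0$, take $x_1$ and $y=z$ as coordinates and regard $\eta$ as a function of them. The vertical momentum equation says that the form $v\,d\psi-p\,dx_1$ is closed. Hence
\begin{equation}\label{lag}
\p_1V_1+\p_yV_2=0,\qquad V=\frac1{\gamma p_0}\big(\rho_0u_0(y)\,v,\ p-p_0\big).
\end{equation}
Under \eqref{bern} we have $v/u=\p_1\eta$ and $\sigma(M)=\sigma(m(y))\sqrt{1+(\p_1\eta)^2}/(1+\p_y\eta)$. Taylor expansion and \eqref{G} give, for small $\nabla\eta$,
\begin{equation}\label{lin}
V=A(y)\nabla\eta+O(|\nabla\eta|^2),\qquad A=\operatorname{diag}\Big(m^2,\ \frac{m^2}{1-m^2}\Big),
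\end{equation}
uniformly for $m$ in compact subsets of $(0,1)$.

Finally, we truncate the equation. For $0<s_0<s_*$, a \emph{truncation at level $s_0$} replaces $G''$ on $(s_0,\infty)$ by a smooth bounded continuation that is at least $\gamma$. We keep the letters $G$, $F$ and $\Pi=G-sG'$. Then
\[
\gamma I\le D^2F\le\Lambda I\ \text{ on }\R^2,\qquad |\Pi(\xi)|\le C(1+|\xi|^2),
\]
and $\Pi(s)$ decreases strictly from $1$ to $-\infty$. A \emph{profile} is a function $m<1$ satisfying \eqref{u0} and $\sup\sigma(m)<s_0$.

\begin{definition}
Given a truncation and a profile, a \emph{solution} is a weak solution $w\in C^1(\bar\O)$ of \eqref{eq} with bounded gradient, such that $w\ge0$, $w=0$ on $\Gamma$, the set $\{w>0\}$ is connected, and $w-\bar w(x_2)\to0$ as $|x|\to\infty$.
\end{definition}

The right side of \eqref{eq} is then bounded, so $w\in H^2_{loc}(\O)$ by difference quotients. Note that $\bar w(x_2)$ satisfies \eqref{eq}, as one sees by differentiating $P(\bar w)\Pi(\bar w')=1$.

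\section{Existence of solutions of the truncated problem}\label{sec3}

In this section and the next, a truncation is fixed and $J=\max f$. We use two known facts.

\smallskip
(E1) Let $V\ge0$ be locally Lipschitz and satisfy $\Div(a\nabla V)\le C(V+|\nabla V|)$ weakly in a domain, with $a$ bounded and uniformly elliptic. Then $V>0$ or $V\equiv0$ \cite[Theorem 8.19]{GT}. Suppose also that $V>0$ inside, and that $a$ is H\"older continuous and $V$ is $C^1$ up to a $C^{1,\alpha}$ piece of the boundary. Then $\nabla V\neq0$ at each zero of $V$ on that piece (flatten the boundary and apply \cite{Sa}).

\smallskip
(E2) Let $\phi\in H^1$ be a bounded weak solution of $\Div\mathbf A(\nabla\phi)=g$ in $D\cap B_1$, with $\gamma I\le D\mathbf A\le\Lambda I$ and $|g|\le K(1+|\nabla\phi|^2)$. Suppose that $\p D\cap B_1$ is empty or is a $C^{1,\alpha}$ arc on which $\phi=0$. Then $\|\phi\|_{C^{1,\beta}(D\cap B_{1/2})}\le C$, where $\beta>0$ and $C$ depend only on $\gamma,\Lambda,K,\sup|\phi|$ and the arc \cite{Li}.

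\subsection{A comparison principle}

\begin{lemma}\label{comp}
Let $w$ be a solution. Let $W\ge0$ be Lipschitz on $\bar\O$ and satisfy
\begin{equation}\label{super}
\Div DF(\nabla W)\le b(W)\Pi(\nabla W)\quad\text{weakly in }\O
\end{equation}
and $\liminf_{|x|\to\infty}(W-\bar w(x_2))\ge0$. Then $w\le W$.
\end{lemma}

\begin{proof}
For $\tau>0$, the function $W_\tau(x)=W(x_1,x_2+\tau)$ satisfies \eqref{super} in $\O$. Since $\inf\bar w'>0$, for each $\tau_0>0$ there is a bounded set $K$ outside which $W_\tau>w$ for all $\tau\ge\tau_0$. Hence $W_\tau\ge w$ in $\O$ for large $\tau$. Let $\tau^*$ be the infimum of those $\tau>0$ such that $W_{\tau'}\ge w$ for all $\tau'\ge\tau$. Suppose that $\tau^*>0$, and take $K$ for $\tau_0=\tau^*/2$.

By (E1), $W_{\tau^*}>w$ in the connected unbounded set $U=\{w>0\}$. Let $K'\subset U$ be compact. For $\tau<\tau^*$ close to $\tau^*$, the function $\phi=(w-W_\tau)_+$ vanishes on $\Gamma$ and outside $S=(U\cap K)\setminus K'$. Testing \eqref{eq} and \eqref{super} with $\phi$ gives
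\[
\gamma\int|\nabla\phi|^2\le C\int(\phi+|\nabla\phi|)\phi\le C\big(|S|+|S|^{1/2}\big)\int|\nabla\phi|^2,
\]
with $C$ independent of $K'$. The last step is Poincar\'e's inequality for functions with support of small measure. Choosing $K'$ so that $|S|$ is small, we get $\phi=0$. This contradicts the definition of $\tau^*$. So $\tau^*=0$.
\end{proof}

\begin{corollary}\label{mono}
There is at most one solution $w$. It satisfies \eqref{super}, and
\begin{equation}\label{cone}
w(x+e)\ge w(x)\quad\text{for }x\in\bar\O,\ \ e_2\ge\|f'\|_\infty|e_1| .
\end{equation}
If $m'(0)\le0$, then $w>0$ in $\O$ and $\nabla w\ne0$ on $\Gamma$ away from the corners.
\end{corollary}

\begin{proof}
Let $m'(0)\le0$, so that $b(0)\le0$. Near a point where $w$ and $\nabla w$ vanish we have $\Pi>0$. Hence $\Div(a\nabla w)\le Cw$ there, with $a=G'(|\nabla w|)/|\nabla w|$. By (E1), $w>0$ in $\O$. The coefficient $a$ is H\"older continuous by (E2), so (E1) also gives the boundary assertion. In particular \eqref{super} holds. If $m'(0)>0$, then \eqref{super} holds because $b(0)>0$. Now apply Lemma \ref{comp} with $W$ another solution, and with $W=w(\cdot+e)$.
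\end{proof}

\subsection{The variational construction}

Let
\[
E(\xi,\xi')=F(\xi)-F(\xi')-DF(\xi')\cdot(\xi-\xi'),\qquad \tfrac\gamma2|\xi-\xi'|^2\le E(\xi,\xi')\le\tfrac\Lambda2|\xi-\xi'|^2 .
\]
With $w=\bar w(x_2-\eta)$ and $\mathbf e_2=(0,1)$, define
\[
\E(\eta)=\int_\O P(w)\,E\big(\nabla w,\bar s(w)\mathbf e_2\big)\,dx .
\]
Since $\nabla w=\bar s(w)(\mathbf e_2-\nabla\eta)$, the integrand is convex in $\nabla\eta$. It lies between $\frac\gamma2\bar s^2|\nabla\eta|^2$ and $C|\nabla\eta|^2$, with $C$ depending only on the truncation.

\begin{prop}\label{exist}
For every profile there is a solution $w$, and
\begin{equation}\label{est}
\begin{gathered}
0\le\eta\le J,\qquad \eta\le C_1(\log(2+|x|))^{-1/2},\\
\|\nabla w\|_{C^\beta(\bar\O)}\le C_2,\qquad \E(\eta)\le C_3(1+J)\|f\|_{H^1}^2 .
\end{gathered}
\end{equation}
Here $C_3$ depends only on the truncation. The constant $C_1$ depends also on $f$ and a lower bound for $m$, while $\beta$ and $C_2$ depend also on $f$ and a bound for $|m'|$.

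Moreover, let profiles $m_n$ converge uniformly to a profile $m$. Suppose that the $m_n'$ are uniformly bounded and converge to $m'$ locally uniformly in $(0,\infty)$. Then $w_n\to w$ locally uniformly and $\nabla w_n\to\nabla w$ uniformly on $\bar\O$.
\end{prop}

\begin{proof}
In Steps 1--3 we assume that $m'(0)=0$ and put $m(y)=m(0)$ for $y<0$. Then $P\in C^1(\R)$, $b$ is locally Lipschitz, and $b=0$ on $(-\infty,0]$.

\emph{Step 1. Minimization and decay.} We minimize $\E$ among functions with $\nabla\eta\in L^2(\O)$ and $\eta=x_2$ on $\Gamma$. The competitor $f(x_1)\min\{1,(J+1-x_2)_+\}$ gives the last bound in \eqref{est}. The integrand is continuous, nonnegative and convex in $\nabla\eta$, so the direct method yields a minimizer $\eta$. Replacing $\eta$ by a constant on a set removes the energy of that set. Hence $0\le\eta\le J$.

For large $R$, the Cauchy--Schwarz inequality gives
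\[
\int_{\sqrt R}^R\Big(\int_{\O\cap\{|x|=r\}}|\nabla\eta|\Big)^2\frac{dr}r\le\pi\int_\O|\nabla\eta|^2 .
\]
Since $\eta=0$ on the flat part of $\Gamma$, there is $r\in(\sqrt R,R)$ such that $\eta\le k:=C(\log R)^{-1/2}$ on $|x|=r$. Comparison with $\min(\eta,k)$ in $|x|>r$ shows that $\eta\le k$ there. This proves the decay in \eqref{est}.

\emph{Step 2. The equation.} Since $P\Pi(\bar s)=1$, the integrand of $\E$ equals $P(w)F(\nabla w)-1-\p_2K(w)$, where $K'=PG'(\bar s)$. The last two terms do not affect compactly supported variations. Thus $\Div(P(w)DF(\nabla w))=P'(w)F(\nabla w)$ for bounded $H^1_0$ test functions of bounded support. Equivalently,
\[
\Div DF(\nabla w)=b(w)\Pi(\nabla w).
\]
For $\delta>0$, the function $(-w-\delta)_+$ has bounded support by Step 1, and $b(w)=0$ on it. Testing with it gives $w\ge0$. Hence $0\le w\le\bar w(x_2)$.

\emph{Step 3. Regularity.} The oscillation of $w$ on unit discs is bounded. So (E2) gives the $C^\beta$ bound for $\nabla w$ away from the corners, and $w\in C^2(\O)$ by Schauder theory.

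Near a corner, choose Euclidean coordinates $X$ centered there such that $\O\subset\{|X_2|\le kX_1\}$ locally. Let $a_{ij}=\p_{ij}F(\nabla w)$. For large $N$ we have $a_{ij}\p_{ij}(e^{Nw}-1)\ge-C$. Consider
\[
h=X_1^{1+\delta}-\frac{X_2^2X_1^{\delta-1}}{2k^2}\ \ge\ \frac12X_1^{1+\delta}.
\]
With $\ell=(X_2/X_1,-1)$ we have $D^2h=X_1^{\delta-1}(-k^{-2}\ell\otimes\ell+O(\delta))$. So $a_{ij}\p_{ij}h\le-cX_1^{\delta-1}$ for small $\delta>0$. The maximum principle gives $w\le C|X|^{1+\delta}$.

Now apply (E2) on a fixed annulus to $r^{-1-\delta}w(rX)$, with $\mathbf A(\xi)=r^{-\delta}DF(r^\delta\xi)$. The constants are independent of $r$. On $|X|\sim r$ this gives $|\nabla w|\le Cr^\delta$ and $[\nabla w]_\beta\le Cr^{\delta-\beta}$. Taking $\beta\le\delta$, we obtain \eqref{est} and $\nabla w=0$ at the corners. Since $|b(w)|\le Cw$ locally, (E1) gives $w>0$ in $\O$. So $w$ is a solution.

\emph{Step 4. Passage to the limit.} Let $m_n\to m$ as in the statement, and let $w_n$ be solutions satisfying \eqref{est}. A subsequence converges in $C^1_{loc}(\bar\O)$ to a function $w$, which satisfies \eqref{est} (use Fatou's lemma for $\E$). By \eqref{cone}, $\p_2w\ge0$, so $\{w>0\}$ is connected. The distribution $\Div DF(\nabla w)$ is bounded and equals $b(w)\Pi(\nabla w)$ in $\{w>0\}$. It vanishes a.e.\ on $\{w=0\}$, because $w\in H^2_{loc}$. So $w$ is the unique solution, and the whole sequence converges.

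Interpolating between the decay and the H\"older bound in \eqref{est}, we find
\begin{equation}\label{far}
\nabla w_n-\sigma(m_n(x_2))\mathbf e_2\to0\quad\text{as }|x|\to\infty,\ \text{uniformly in }n .
\end{equation}
Therefore $\nabla w_n\to\nabla w$ uniformly.

For a general profile $m$, apply this argument to
\begin{equation}\label{flat}
m_n(y)=m(0)+\int_0^y\chi(ns)m'(s)\,ds,
\end{equation}
where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ near $0$, and $\chi=1$ on $[1,\infty)$. This gives existence and \eqref{est} for all profiles. The same argument then gives the last assertion in general.
\end{proof}

\section{Fine properties of the solutions}\label{sec4}

\begin{lemma}\label{press}
The solution satisfies $\p_2w>0$ in $U=\{w>0\}$, and
\begin{equation}\label{pmax}
\inf_\Gamma\pp\le\pp\le P(0)\quad\text{in }\O .
\end{equation}
\end{lemma}

\begin{proof}
By Schauder theory, $w\in C^{2,\alpha}_{loc}(U)$. The function $V=\p_2w\ge0$ satisfies $\Div(D^2F\,\nabla V)=\p_2(b\Pi)$, and the right side is locally $O(V+|\nabla V|)$. So $V>0$ in $U$ by (E1).

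In $U$ write $\nabla w=sn$, with $n=(-\sin\theta,\cos\theta)$, and let $\tau=(\cos\theta,\sin\theta)$. The identity \eqref{tensor} holds for the truncated $F$ too, and $\mathcal T=\pp I+PsG'\tau\otimes\tau$. The equations $n\cdot\Div\mathcal T=0$ and $\Div(s\tau)=0$ give
\[
\p_n\pp=-PsG'\,\p_\tau\theta,\qquad \p_\tau\pp=Ps^2G''\,\p_n\theta .
\]
Thus $(\p_2\theta,-\p_1\theta)=\mathsf K\nabla\pp$ with $\mathsf K$ continuous and positive definite. So $\Div(\mathsf K\nabla\pp)=0$, and $\pp$ obeys the maximum and minimum principles in $U$. We have $\pp\le P(0)$ on $\Gamma$ and $\pp=P(0)$ on $\O\setminus U$. By \eqref{far}, $\pp\to1<P(0)$ at infinity, in particular along $\Gamma$. This proves \eqref{pmax}.
\end{proof}

\begin{prop}\label{toflow}
Let $m=tu_0$. If the solution satisfies $\sup|\nabla w|\le s_0$, then \eqref{zw} and $p=p_0\pp$ define a subsonic flow with properties (3) and (4) of Theorem \ref{th1}.
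\end{prop}

\begin{proof}
By Lemmas \ref{equiv} and \ref{press} we obtain a solution of \eqref{euler} whose stagnation points lie in $\{\psi=0\}$. The far field limit follows from \eqref{est} and \eqref{far}. It gives \eqref{bc} and \eqref{N}, and it shows that the region at rest is bounded. Schauder estimates and interpolation give the limit of the gradient. The other statements in (3) follow from Corollary \ref{mono}, Proposition \ref{exist} and Lemma \ref{press}.

The quantities $\rho-\rho_0$ and $v$ are $O(|\nabla\eta|)$, so they belong to $L^2$. Finally, $\rho u=\rho_0u_0(x_2-\eta)(1-\p_2\eta)$. If $(1+x_2)u_0'$ is bounded, then $|\rho u-\rho_0u_0(x_2)|\le C|\nabla\eta|+C\eta/(1+x_2)$. This is in $L^2$ by Hardy's inequality on vertical lines, since $\eta$ is bounded and vanishes on the flat part of $\Gamma$.
\end{proof}

\section{The uniqueness of subsonic flows}\label{sec5}

Theorem \ref{th1}(1) follows from Corollary \ref{mono} and the next proposition, applied with one truncation for both flows.

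\begin{prop}\label{fromflow}
Every subsonic flow has $\psi\ge0$ and obeys \eqref{bern}. The associated function $w$ is the solution for every truncation at a level $s_0>\sigma(\sup M)$.
\end{prop}

\begin{proof}
\emph{Step 1. Pressure and angle at infinity.} In $D=\{|x|>R,\ x_2>0\}$, with $R$ large, $q$ is bounded below. So is $\rho$, because $M<1$. Locally write $\mathbf u=q\tau$ with $\tau=(\cos\theta,\sin\theta)$, and let $n=(-\sin\theta,\cos\theta)$. Then \eqref{euler} gives
\[
\p_np=-\rho q^2\p_\tau\theta,\qquad(1-M^2)\p_\tau p=\rho q^2\p_n\theta .
\]
Hence $\Phi=e^{p+i\theta}=e^p(u+iv)/q$ is a bounded quasiregular map in $D$. It is continuous on $\bar D$ and real on $\{x_2=0\}$.

Extend its Beltrami coefficient symmetrically to the lower half plane, and by zero to $|x|\le R$. By the measurable Riemann mapping theorem and Sto\"ilow factorization \cite[Chapter 5]{AIM}, $\Phi=g\circ\varphi$. Here $\varphi$ is a quasiconformal homeomorphism of $\mathbb C$ commuting with conjugation, and $g$ is holomorphic. By Schwarz reflection, $g$ extends to a bounded holomorphic function near $\infty$. So $g(\zeta)=g(\infty)+O(1/|\zeta|)$. The H\"older estimate for quasiconformal maps \cite[Chapter 3]{AIM} gives $|\varphi(x)|\ge c|x|^\nu$ for large $|x|$, with some $\nu\in(0,1)$. By \eqref{bc}, $g(\infty)=e^{p_0}$. Therefore
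\begin{equation}\label{rate}
|p-p_0|+|\theta|\le C|x|^{-\nu}\quad\text{for large }|x| .
\end{equation}

\emph{Step 2. The streamlines.} By \eqref{rate}, $\p_2\psi\ge c>0$ outside a bounded set. If $\psi$ took a negative value, it would attain a negative minimum in $\O$, contrary to \eqref{N}. So $\psi\ge0$.

For $0<a<a'$, the set $\{a\le\psi\le a'\}$ has positive distance from $\Gamma$, and $|\nabla\psi|$ is bounded below on it. The flow of a bounded smooth vector field $X$ with $X\cdot\nabla\psi\ge1$ shows that $\{\psi=a\}$ and $\{\psi=a'\}$ are homeomorphic. For large $a'$ the latter is a graph over $\R$. So every positive level set is connected. Each of them reaches $x_1=-\infty$, and hence $\{\psi>0\}$ is connected too.

Since $\mathbf u\cdot\nabla B=0$, we get $B=\mathcal B(\psi)$ in $\{\psi>0\}$, with $\mathcal B$ continuous. Let $x_1\to-\infty$ with $x_2$ fixed. By \eqref{bc} and dominated convergence, $\psi\to\int_0^{x_2}\rho_0u_0$. This identifies $\mathcal B$ and proves \eqref{bern} in $\{\psi>0\}$. On $\{\psi=0\}\cap\O$ we have $\mathbf u=0$, so $\nabla\mathbf u=0$ and $\nabla p=0$ a.e.\ there. The difference of the two sides of \eqref{bern} therefore has zero gradient in $\O$, and it vanishes identically. By Lemma \ref{equiv}, $w$ satisfies \eqref{eq}. It remains to show that $\eta\to0$ at infinity.

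\emph{Step 3. The displacement.} We have $\nabla z=(|\nabla w|/\bar s)\,n$, where $\Pi(|\nabla w|)=p/(p_0P)$ and $\Pi(\bar s)=1/P$. So \eqref{rate} gives $|\nabla\eta|\le C|x|^{-\nu}$. Outside bounded sets, $(x_1,y)=(x_1,z)$ are thus bi-Lipschitz coordinates on a half plane. In them \eqref{lag} and \eqref{lin} hold, and $\eta=0$ on $y=0$.

Multiply $\eta$, and a stream function of the divergence free field $V$, by a cutoff that equals $1$ near infinity. Then reflect across $y=0$. We obtain a Lipschitz function $\zeta$ on $\R^2$, odd in $y$ and equal to $\eta$ far out, such that
\[
\Div\big(A(|y|)\nabla\zeta\big)=\Div h .
\]
Here $h$ is bounded, and $|h|\le C|\nabla\zeta|^2$ outside a bounded set. Let $I(R)=\int_{B_R}|\nabla\zeta|^2$. Then $I(R)\le CR^{2-2\nu}$ for $R\ge1$.

Let $H$ solve $\Div(A\nabla H)=0$ in $B_R$, with $H=\zeta$ on $\p B_R$. For every $\delta>0$,
\[
\int_{B_R}|\nabla(\zeta-H)|^2\le C\int_{B_R}|h|^2\le\delta I(R)+C_\delta .
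\]
As $A$ is independent of $x_1$, the function $\p_1H$ solves the same equation as $H$. Likewise $A_{22}\p_yH$, which is the $x_1$-derivative of the conjugate of $H$, solves the equation with matrix $A/\det A$. Moser's estimate \cite[Theorem 8.17]{GT} gives $\sup_{B_{R/2}}|\nabla H|^2\le CR^{-2}I(R)$. (This is the gradient bound for laminates, cf.\ \cite{CKV}.) Choosing $\kappa$ and then $\delta$ small, we obtain
\[
I(\kappa R)\le C(\kappa^2+\delta)I(R)+2C_\delta\le\kappa^{2-\nu}I(R)+C .
\]
Iteration yields $I(R)\le\kappa^{j(2-\nu)}I(\kappa^{-j}R)+C\le C\kappa^{j\nu}R^{2-2\nu}+C$ for all $j$. Hence $\nabla\zeta\in L^2(\R^2)$.

Far out, $\zeta$ solves the uniformly elliptic equation with matrix $A-h\otimes\nabla\zeta/|\nabla\zeta|^2$. It has mean zero on annuli centered at the origin. The estimates of Moser and Poincar\'e give
\[
\sup_{\p B_R}\zeta^2\le C\int_{B_{2R}\setminus B_{R/2}}|\nabla\zeta|^2\to0\quad\text{as }R\to\infty .\qedhere
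\]
\end{proof}

\section{The critical density in the upstream}\label{sec6}

We use $t=1/c(\rho_0)$ as the parameter. It decreases as $\rho_0$ increases.

\begin{proof}[Proof of Theorem \ref{th1}]
Parts (1), (3) and (4) follow from Propositions \ref{toflow} and \ref{fromflow}. For (2), note first that $\M\ge\sup m$ by \eqref{bc}. So $\RR\subset(\rho_*,\infty)$.

Fix a truncation and let $t\to0$. Since $0\le\eta\le J$ and $\bar w'\le Ct$, the oscillation of $w$ on unit discs is $O(t)$. The constants $\beta$ and $C_2$ in \eqref{est} are uniform, so $\sup|\nabla w|\to0$ by interpolation. By Proposition \ref{toflow}, $\RR$ contains all large $\rho_0$.

Let $\rho_0\in\RR$, and truncate at a level $s_0>\sigma(\M(\rho_0))$. By Propositions \ref{fromflow} and \ref{exist}, for nearby densities $\sup|\nabla w|$ is continuous and stays below $s_0$. Hence $\RR$ is open and $\M$ is continuous.

Finally, let $\rho_0^{(n)}\in\RR$ converge to $\rho'$, with $\M(\rho_0^{(n)})\le M'<1$. Truncate at a level $s_0>\sigma(M')$. By Proposition \ref{exist}, the solution for $\rho'$ satisfies $|\nabla w|\le\sigma(M')$. So $\rho'\in\RR$, and $\rho'$ is not a boundary point.
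\end{proof}

For Theorem \ref{th2} we need the dependence of $b$ on $t$.

\begin{lemma}\label{bmono}
If $u_0$ is convex, then for each fixed $w\ge0$ the value $b(w)$ is nonincreasing in $t$.
\end{lemma}

\begin{proof}
A bounded convex $u_0$ is nonincreasing, and so is $|u_0'|$. Define $y=y(w,t)$ by $w=\int_0^y\sigma(tu_0)$, and let $\mathcal D=t\p_t$ at fixed $w$. Then $\sigma(m(y))\,\mathcal Dy=-\int_0^ym\sigma'(m)\le0$. So $|u_0'(y)|$ is nondecreasing in $t$. By \eqref{Pb}, it suffices to show that $t\,T(m)^{\frac{3-\gamma}{2(\gamma-1)}}$ increases, where $m=tu_0(y(w,t))$.

By convexity,
\[
|m'(y)|\int_0^ym\sigma'(m)\le\int_m^{m(0)}\mu\sigma'(\mu)\,d\mu\le\int_m^\infty\mu\,T(\mu)^{-\frac{\gamma+1}{2(\gamma-1)}-1}d\mu=\frac{2\sigma(m)}{(\gamma+1)m}.
\]
Since $\mathcal Dm=m+m'(y)\mathcal Dy$, we get $0<m\,\mathcal Dm\le m^2+\frac2{\gamma+1}<\frac{2T}{\gamma-1}$. Therefore
\[
\mathcal D\log\Big(t\,T^{\frac{3-\gamma}{2(\gamma-1)}}\Big)=1+\frac{3-\gamma}2\cdot\frac{m\,\mathcal Dm}T\ge\min\Big\{1,\frac2{\gamma-1}\Big\}>0 .\qedhere
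\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $w^{(1)}$ and $w^{(2)}$ come from subsonic flows with parameters $t_1<t_2$, and use one truncation for both. Since $\Pi(\nabla w^{(2)})>0$, Lemma \ref{bmono} shows that $w^{(2)}$ satisfies \eqref{super} for the parameter $t_1$. Also $\bar w^{(2)}>\bar w^{(1)}$ on $(0,\infty)$. Lemma \ref{comp} and (E1) give $w^{(2)}>w^{(1)}$ in $\O$, and $|\nabla w^{(2)}|>|\nabla w^{(1)}|$ on $\Gamma$ away from the corners. As $|\nabla w|=\sigma(M)$, the Mach number on the wall is strictly monotone.

Since $P$ is nonincreasing, \eqref{pmax} gives
\[
\Pi(\nabla w)=\frac{\pp}{P(w)}\ge\frac{\inf_\Gamma\pp}{P(0)}=\inf_\Gamma\Pi(\nabla w).
\]
So $\M=\sup_\Gamma M$. This supremum is either attained away from the corners or equal to the limit $tu_0(0)$ at infinity. In both cases it is strictly larger for $t_2$ than for $t_1$.

If some $\rho'\le\rho_{cr}$ belonged to $\RR$, we would have $\M\le\M(\rho')<1$ on $(\rho_{cr},\infty)$. This contradicts Theorem \ref{th1}(2).
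\end{proof}

\section{Subsonic flows below the critical density}\label{sec7}

We begin with a pressure bound that does not depend on the profile.

\begin{lemma}\label{small}
Fix a truncation, $C_0>0$ and $\mu\in(0,\frac14)$. There is $\e_0>0$ such that, if $\e<\e_0$, $f\le C_0\e$ and $f''\ge-C_0\e$ in distributions, then $\pp\ge1-2\mu$ for every profile.
\end{lemma}

\begin{proof}
Define $H$ on $[0,1]$ by $H(0)=0$ and $P(H)\Pi(H')=1-2\mu+\mu d$, where $d$ is the variable. All constants below depend only on the truncation. We have $0<H'\le C$. Since $\Pi(\bar s(H))-\Pi(H')\ge\mu/P(H)$, we also have $H'\ge(1+c\mu)\bar s(H)$. Thus $H(1)\ge\bar w(1+c\mu)$.

Let $x^0\in\Gamma$ not be a corner, and fix a large $R$. For small $\e$, a disc of radius $R$ touches $\Gamma$ at $x^0$ from below. Let $d(x)$ be the distance to this disc. Differentiating the equation of $H$ gives $G''(H')H''=b\Pi-\mu/(PH')$. Hence, in $\O\cap\{d<1\}$,
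\[
\Div DF(\nabla H(d))-b\Pi=\frac{G'(H')}{R+d}-\frac\mu{PH'}\le0\qquad\text{if }R\ge C/\mu .
\]
On $\{d=1\}$ we have $x_2\le1+C_0\e<1+c\mu$, so $H(d)>\bar w(x_2)$ there.

Let $W=\min\{H(d),\bar w(x_2)\}$ for $d<1$, and $W=\bar w(x_2)$ elsewhere. A minimum of supersolutions is a supersolution, so $w\le W$ by Lemma \ref{comp}. As $W(x^0)=0$, we get $|\nabla w(x^0)|\le H'(0)$, that is, $\pp(x^0)\ge1-2\mu$. Now apply \eqref{pmax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
\emph{Step 1. The data.} Fix $0\le f_0\in C_c^\infty((2,3))$ with $f_0\not\equiv0$. Let
\[
L=\|f_0'\|_\infty,\qquad c_0=\int f_0(x)\frac{x^2-1}{(1+x^2)^2}\,dx>0,
\]
and choose $r\in(0,\frac12)$ with $r^2+Lr\le c_0/5$. Fix a smooth nondecreasing $S$ with $S(0)=0$, $S(y)\ge y/2$ on $[0,1]$, and $S=1$ on $[1,\infty)$. We start from the wall $\e f_0$ and the velocity
\[
u_0(y)=\lambda+(1-\lambda)S(y/\e^2),\qquad\lambda^2=\kappa\e .
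\]
Let $t_1=\frac12$, and use for it a fixed truncation at level $\sigma(\frac34)$. For $t_1$, \eqref{est} gives $\E\le C_4\e^2$, with $C_4$ depending only on $\gamma$ and $f_0$. Choose $\kappa$, and then $t_2\in(\frac12,1)$, such that
\begin{equation}\label{choice}
\frac{8C_4}{\gamma\kappa}<\frac43r^3,\qquad \pi\kappa\vartheta\le\frac{c_0}4,\qquad\text{where }\vartheta=\sqrt{1-t_2^2}.
\end{equation}
For $t_2$, fix a truncation at a level above $\sigma(t_2)$. Finally we take $\e$ small. The constants in Steps 1--3 do not depend on $\e$.

We have $m\le t$, so $\Pi(\nabla w)=\pp/P(w)\ge\pp\,\Pi(\sigma(t))$. Lemma \ref{small} thus gives $|\nabla w|\le\sigma(t)+o(1)$ as $\e\to0$, for $t=t_1$ and $t=t_2$. The solutions therefore stay strictly below the truncation levels and define subsonic flows. The same is true for the wall $\e f_0+g$, where
\[
g(x_1)=\e\big(r^2-(x_1-a)^2\big)_+,\qquad|a|<1 .
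\]
We call $\{0<x_2\le g(x_1)\}$ the \emph{cap}. Its area is $\frac43r^3\e$.

\emph{Step 2. For $t_2$ and the wall $\e f_0$, some cap lies in the region at rest.} By Lemma \ref{small} and \eqref{pmax},
\[
1-o(1)\le\pp\le P(0)\le1+\gamma t_2^2\kappa\e .
\]
By \eqref{cone}, $|v|\le\e Lu$. In the region $z\ge\e^2$ we have $m=t_2$. So $\nabla\eta$ is uniformly small there, and $\int|\nabla\eta|^2\le C\e^2$ by \eqref{est}. We use the coordinates $(x_1,y)$ of \eqref{lag} in this region. The function
\[
\phi=\frac{1+\vartheta(y-\e^2)}{x_1^2+(1+\vartheta(y-\e^2))^2}
\]
is positive and satisfies $\p_1^2\phi+\vartheta^{-2}\p_y^2\phi=0$. Also $V_2=(\pp-1)/\gamma\le t_2^2\kappa\e$. Testing \eqref{lag} with $\phi$ gives
\[
\iint_{y>\e^2}V\cdot\nabla\phi=-\int_{y=\e^2}V_2\phi\,dx_1\ge-\pi t_2^2\kappa\e .
\]
Let $h(x_1)$ be the value of $\eta$ on $y=\e^2$. Insert \eqref{lin} and integrate by parts. No terms arise at infinity, because $V\in L^2$, $\eta$ is bounded, and $\phi$ and $\nabla\phi$ decay with orders one and two. We obtain
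\[
\int_\R h(x)\frac{1-x^2}{(1+x^2)^2}\,dx\ge-\pi\kappa\vartheta\e-C\e^2 .
\]
Now $h\ge0$ and $h\ge\e f_0-\e^2$. With \eqref{choice}, this gives $\int_{-1}^1h\ge c_0\e/2$ for small $\e$. So there is $a\in(-1,1)$ above which the streamline $z=\e^2$ has height at least $c_0\e/4$.

The layer $0<z<\e^2$ is much thinner than this. Indeed, $\pp\le P(0)$ gives
\[
\tfrac\Lambda2|\nabla w|^2\ge1-\Pi(\nabla w)\ge1-P(0)/P(w)\ge c\,(u_0^2(z)-\lambda^2).
\]
Together with $\p_2w\ge|\nabla w|/2$, this yields $\p_2z\ge c\,(u_0(z)-\lambda)^{1/2}\ge c\,(z/\e^2)^{1/2}$. The layer thus has vertical thickness at most $C\e^2$, and so $w(a,c_0\e/5)=0$. By \eqref{cone} and the choice of $r$, $w$ vanishes on the cap centered at $a$.

\emph{Step 3. For $t_1$, the stream reaches the cap.} Consider the solution for $t_1$ and the wall $\e f_0$. On $\{w=0\}$, the integrand of $\E$ equals $P(0)-1\ge\gamma\kappa\e/8$. By \eqref{choice}, the area of $\{w=0\}$ is less than that of the cap.

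Let $w^g$ be the solution for $t_1$ and the wall $\e f_0+g$. Suppose that $\nabla w^g$ vanished on the whole arc of the cap. Then the extension of $w^g$ by zero would be the solution for the wall $\e f_0$, and it would vanish on the cap. This is impossible. So $\p_2w^g(Q)>0$ at some point $Q=(Q_1,g(Q_1))$ with $g(Q_1)>0$. From now on $\e$ is fixed.

Let $u_{0,n}$ be obtained from $u_0$ as in \eqref{flat}. It is smooth, nondecreasing, and constant near $0$ and near $\infty$. Let $w^g_n$ be the corresponding solution for $t_1$ and the wall $\e f_0+g$. By Proposition \ref{exist}, for large $n$ it stays below the truncation level. Moreover, there are $s_1\in(0,s_*/2)$ and a disc $N$ centered at $Q$, both independent of $n$, such that
\begin{equation}\label{lower}
w^g_n\ge2s_1(x_2-g(x_1))\quad\text{in }N\cap\{x_2\ge g(x_1)\}.
\end{equation}
We take $N$ so small that $g>0$ on its projection and $x_2>0$ in it.

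\emph{Step 4. A thin spike excludes subsonic flow for $t_1$.} Fix $\chi_0\in C_c^\infty((-1,1))$ with $0\le\chi_0\le1=\chi_0(0)$. For small $\omega>0$, consider the smooth wall
\[
f_\omega(x_1)=\e f_0(x_1)+g(x_1)\,\chi_0\big((x_1-Q_1)/\omega\big).
\]
We claim that, for a small $\omega$ independent of $n$, there is no subsonic flow for $(f_\omega,u_{0,n},t_1)$ when $n$ is large.

Suppose that there is one, and let $w$ be its solution. Apply Proposition \ref{fromflow} and Lemma \ref{comp} in $\{x_2>\e f_0+g\}$, with a truncation valid for both $w$ and $w^g_n$. This gives $w\ge w_n^g$, so \eqref{lower} holds for $w$. Put
\[
x'=x_1-Q_1,\qquad X=x_2-g(Q_1)-g'(Q_1)x',\qquad \zeta=X+k-w/s_1,
\]
where $k>0$ is small. In $N$ we have $x_2-g(x_1)=X+\e x'^2$. Where $\zeta>0$ in $N$, we have $X>-k$. By \eqref{lower}, also either $X<-\e x'^2$ or $X<k-2\e x'^2$. Hence
\[
\{\zeta>0\}\cap N\subset\{|X|<k,\ \e x'^2<k\},\qquad\zeta\le2k\ \text{ on this set}.
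\]
For small $k$ the set is compactly contained in $N$, and its area is $O(k^{3/2})$.

Let $\xi=\nabla w$ and $\xi^0=s_1\nabla X$. Then $|\xi^0|<s_*$ and $\nabla\zeta=(\xi^0-\xi)/s_1$. With the untruncated $F$, define
\[
\mathcal A=\big(F(\xi)-\Pi(\xi^0)\big)\mathbf e_2-\xi_2DF(\xi)+\p_1F(\xi^0)\,(\xi_2,-\xi_1).
\]
Expanding both sides and using $\xi_2\ge0$, we find
\[
\mathcal A\cdot\nabla\zeta=E(\xi,\xi^0)+\frac{\xi_2}{s_1}E(\xi^0,\xi)\ge\frac\gamma2s_1^2|\nabla\zeta|^2 .
\]
Moreover, $\Div\mathcal A=-\xi_2\Div DF(\nabla w)$ is bounded independently of $n$ and $\omega$. On the wall, $\xi$ is parallel to the upward unit normal $\mathbf n$. So $\mathcal A\cdot\mathbf n=(\Pi(\xi)-\Pi(\xi^0))\mathbf n_2$, and $|\mathcal A\cdot\mathbf n|\,dS\le dx_1$. Inside $N$ the wall lies in $|x'|\le\omega$. The divergence theorem gives
\[
\frac\gamma2s_1^2\int_{N\cap\O}|\nabla\zeta_+|^2\le Ck^{5/2}+4k\omega .
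\]
On the other hand, $w(Q)=0$, $|\nabla w|<s_*$, and the line $X=0$ lies in $\bar\O$ near $Q$. For $|x'|\le ck$ we thus have $\zeta\ge k/2$ at $X=0$, while $\zeta\le0$ at $X=k$. Integration along vertical segments gives $\int|\nabla\zeta_+|^2\ge ck^2/2$. All these constants are independent of $n$, $\omega$ and $k$. Choosing first $k$ and then $\omega$ small, we reach a contradiction. This proves the claim.

\emph{Step 5. Conclusion.} Fix such an $\omega$. The spike lies in the cap, on which the solution of Step 2 vanishes. The restriction of that solution to $\{x_2>f_\omega\}$ is therefore the solution for $(f_\omega,u_0,t_2)$, and it stays strictly below the truncation level. By Propositions \ref{exist} and \ref{toflow}, a subsonic flow exists for $(f_\omega,u_{0,n},t_2)$ when $n$ is large. By Step 4, none exists for $(f_\omega,u_{0,n},t_1)$. The densities defined by $c(\rho_i)=1/t_i$ satisfy $\rho_*<\rho_2<\rho_1$, and the theorem follows.
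\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.

\bibitem{Be} L. Bers, Existence and uniqueness of a subsonic flow past a given profile, \emph{Comm. Pure Appl. Math.} 7 (1954), 441--504.

\bibitem{CDXX} C. Chen, L. Du, C. Xie and Z. Xin, Two dimensional subsonic Euler flows past a wall or a symmetric body, \emph{Arch. Ration. Mech. Anal.} 221 (2016), 559--602. Numbering as in arXiv:1410.1991.

\bibitem{CHWX} G.-Q. Chen, F.-M. Huang, T.-Y. Wang and W. Xiang, Steady Euler flows with large vorticity and characteristic discontinuities in arbitrary infinitely long nozzles, \emph{Adv. Math.} 346 (2019), 946--1008.

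\bibitem{Ch} J. Chen, Subsonic flows for the full Euler equations in half plane, arXiv:0710.3623.

\bibitem{CDY} J. Chen, X. Deng and X. You, Steady Euler flows with contact discontinuities in infinitely long nozzles, arXiv:2607.04804.

\bibitem{CKV} M. Chipot, D. Kinderlehrer and G. Vergara-Caffarelli, Smoothness of linear laminates, \emph{Arch. Ration. Mech. Anal.} 96 (1986), 81--96.

\bibitem{DXX} L. Du, C. Xie and Z. Xin, Steady subsonic ideal flows through an infinitely long nozzle with large vorticity, \emph{Comm. Math. Phys.} 328 (2014), 327--354.

\bibitem{FG} R. Finn and D. Gilbarg, Asymptotic behavior and uniqueness of plane subsonic flows, \emph{Comm. Pure Appl. Math.} 10 (1957), 23--63.

\bibitem{Gi} D. Gilbarg, Comparison methods in the theory of subsonic flows, \emph{J. Rational Mech. Anal.} 2 (1953), 233--251.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

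\bibitem{HN} F. Hamel and N. Nadirashvili, Shear flows of an ideal fluid and elliptic equations in unbounded domains, \emph{Comm. Pure Appl. Math.} 70 (2017), 590--608.

\bibitem{LLSX} C. Li, Y. Lv, H. Shahgholian and C. Xie, Analysis on the steady Euler flows with stagnation points in an infinitely long nozzle, arXiv:2203.08375.

\bibitem{LSTX} Y. Li, W. Shi, L. Tang and C. Xie, Variational structure and two-dimensional subsonic jet flows for compressible Euler system with general incoming flows, arXiv:2006.05672.

\bibitem{Li} G. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988), 1203--1219.

\bibitem{MP} M. Munk and R. Prim, On the multiplicity of steady gas flows having the same streamline pattern, \emph{Proc. Nat. Acad. Sci. USA} 33 (1947), 137--141.

\bibitem{Sa} J. C. Sabina de Lis, Hopf maximum principle revisited, \emph{Electron. J. Differential Equations} 2015, No. 115.

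\bibitem{Sh} M. Shiffman, On the existence of subsonic flows of a compressible fluid, \emph{J. Rational Mech. Anal.} 1 (1952), 605--652.

\bibitem{WWW} D. Wang, T.-Y. Wang and W. Wang, Global three-dimensional subsonic Euler flows past an axisymmetric obstacle with large vorticity, arXiv:2602.22598.

\bibitem{XX} C. Xie and Z. Xin, Existence of global steady subsonic Euler flows through infinitely long nozzles, \emph{SIAM J. Math. Anal.} 42 (2010), 751--784.

\end{thebibliography}

\end{document}
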